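# Risk and storage of the condensed nearest neighbor rule under label noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** The condensed nearest neighbor rule of Hart (1968) passes repeatedly through the training data and stores an observation only when it is misclassified. Hart left open how much storage this saves and how much risk it adds. For features with an arbitrary density on $\mathbb R^d$, we determine the large-sample stored fraction and the risk conditional on the training data, up to a distribution-free remainder that vanishes as $d$ grows. For small label noise $p$, the limits are asymptotic to $\sqrt{2p}$ and $\sqrt{p/2}$, whereas the uncondensed rule has risk below $2p$. In every fixed dimension and for every nonatomic feature distribution, we bound both quantities by $C^d\sqrt{L^*}$, where $L^*$ is the Bayes risk. The exponential factor cannot be removed: in dimension $O(\log(1/L^*))$, the risk can be close to one at infinitely many sample sizes while $L^*$ is close to zero.

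## 1 Introduction

The nearest neighbor rule keeps the whole training sample in memory. A classical remedy is to keep only a subset that still classifies every training point correctly. Such a subset has no training error, but this says little about new observations. We therefore study the risk of the reduced classifier, conditional on the training data, together with the size of the subset.

### 1.1 Background

The asymptotic risk of the nearest neighbor rule is at most twice the Bayes risk, in every dimension and for every distribution (cf. Cover and Hart 1967; Devroye, Györfi and Lugosi 1996). Hart (1968) introduced the condensed nearest neighbor (CNN) rule and asked about its expected saving in storage and its expected increase in risk. Experiments with its one-pass version, known as IB2, show that it is sensitive to label noise (cf. Aha, Kibler and Albert 1991).

Most of the later theory concerns other algorithms. Gottlieb, Kontorovich and Nisnevitch (2018) and Flores-Velazco and Mount (2019) bound the sizes of other condensed sets in terms of the geometry of the sample. Hanneke, Kontorovich, Sabato and Weiss (2021) prove universal consistency of a rule that relabels a net by majority votes. Gottlieb, Sharabi and Weiss (2023) prove consistency of a weighted condensing rule for noiseless, piecewise continuous labels.

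For Hart's algorithm itself, the closest result we know is due to Christiansen (2013), who bounds the number of stored points through the perceptron mistake bound. That bound rests on a margin, which degenerates under label noise as the sample grows. To our knowledge, neither the risk nor the storage of CNN has been bounded from above in terms of the Bayes risk.

### 1.2 Our contributions

Our *first contribution* answers both of Hart's questions for distributions with a density, up to a remainder that tends to zero with the dimension (cf. Theorem 3.2). No smoothness or margin condition is needed. The answer is given by a delay equation, and it follows a square-root law at low noise. Consequently, the Cover–Hart bound fails for CNN, and no larger dimension-free constant restores it.

*Second*, we bound risk and storage in every fixed dimension, assuming only that the feature distribution has no atoms (cf. Theorem 4.1). In particular, CNN stores a vanishing fraction of the sample if and only if the Bayes risk is zero, and it is then consistent.

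*Third*, we show that the exponential dependence on the dimension in this bound is necessary, and that the first result fails without a density (cf. Theorem 5.1).

### 1.3 Organization of the paper

Section 2 describes the setting. Sections 3 and 4 treat distributions with and without a density, and Section 5 examines the assumptions. All proofs are given in the Appendix.

## 2 Setting

### 2.1 The data

Let $(X,Y),(X_1,Y_1),\dots,(X_n,Y_n)$ be i.i.d. in $\mathbb R^d\times\{0,1\}$. Write $\mu$ for the law of $X$ and $\eta(x)=\mathbb P(Y=1\mid X=x)$. The Bayes risk is $L^*=\mathbb E\min\{\eta(X),1-\eta(X)\}$.

### 2.2 The condensing algorithm

The *store* initially consists of the first observation. A *pass* examines the unstored observations in their original order. An observation is added to the store immediately if its nearest stored point has the opposite label. We call that point its *parent*. Passes are repeated until one of them adds nothing.

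The CNN classifier $\hat g_n$ is the nearest neighbor classifier of the final store. Distances are Euclidean, and ties go to the observation that comes first in the sample.

### 2.3 The goal

We want to describe the conditional risk
$$L_n=\mathbb P\big(\hat g_n(X)\ne Y\mid (X_i,Y_i)_{i\le n}\big)$$
and the fraction $m_n/n$, where $m_n$ is the size of the final store.

### 2.4 Notation

The set $B(x,v)$ is the closed ball with center $x$ and *volume* $v$. We use $|\cdot|$ for the Euclidean norm and for cardinality. For a pair of functions $a=(a_0,a_1)$, we put $\bar a=a_0+a_1$. The pair is *admissible* if both functions are continuous, nondecreasing and zero on $(-\infty,0]$, and $\bar a>0$ on $(0,\infty)$.

## 3 Asymptotic risk and storage for densities

For an admissible pair $a$ and $y\in\{0,1\}$, let
$$u_y[a](\tau)=\prod_{0\le j<\tau}\left(1-\frac{a_{1-y}(\tau-j)-a_{1-y}(\tau-j-1)}{\bar a(\tau-j)}\right),\tag{1}$$
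where $j$ is an integer and an empty product equals one.

**Definition 3.1 (Limit functions).** For $p\in(0,1)$, put $p_1=p$, $p_0=1-p$ and $q_*=\sqrt{p_1}/(\sqrt{p_0}+\sqrt{p_1})$. Let $s$ be the unique admissible pair with
$$s_0(\tau)=p_0q_*\tau,\qquad s_1(\tau)=p_1(1-q_*)\tau\qquad(0\le\tau\le1)\tag{2}$$
and
$$s_y(\tau)=p_y\int_{\tau-1}^{\tau}\big(1-u_y[s](r)\big)\,dr\qquad(\tau\ge0).\tag{3}$$
Define
$$\sigma(p)=\bar s(\infty),\qquad q(p)=\frac{s_1(\infty)}{\bar s(\infty)},\qquad\psi(p)=p+(1-2p)q(p).$$
For $p\in\{0,1\}$, set $\sigma(p)=\psi(p)=0$ and $q(p)=p$.

Existence and uniqueness of $s$ are shown in Appendix B.1. The value $s_y(\tau)$ represents the fraction of the sample that has label $y$ and is stored within $\tau$ passes.

**Theorem 3.2 (Risk and storage of CNN).** *There are numbers $\varepsilon_d\to0$ such that, for every $d$ and every distribution of $(X,Y)$ for which $X$ has a Lebesgue density on $\mathbb R^d$,*
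$$\limsup_{n\to\infty}\mathbb E\big|L_n-\mathbb E\psi(\eta(X))\big|\le\varepsilon_d,\qquad\limsup_{n\to\infty}\mathbb E\Big|\frac{m_n}n-\mathbb E\sigma(\eta(X))\Big|\le\varepsilon_d.$$

**Proposition 3.3 (Square-root law).** *The functions $\psi$ and $\sigma$ are symmetric about $1/2$. As $p\to0$,*
$$\psi(p)=\sqrt{p/2}+O(p),\qquad\sigma(p)=\sqrt{2p}+O(p).$$
*Moreover, $\psi(0.01)>0.07$ and $\sigma(1/2)\le(1+\sqrt3)/4<0.69$.*

Suppose that the labels are a function of $X$, flipped independently with probability $p<1/2$. Then $L^*=p$, and the uncondensed rule has asymptotic risk $2p(1-p)$. With one percent of noise, condensing in high dimension thus raises the risk from below $2\%$ to above $7\%$. Since $\psi(p)/p\to\infty$ as $p\to0$, we also obtain the following.

**Corollary 3.4 (Failure of the Cover–Hart bound).** *There is no constant $c$ such that $\liminf_n\mathbb EL_n\le cL^*$ in all dimensions, even if $X$ is required to be uniform on the unit cube.*

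**Remark 3.5.** For constant $\eta=p\in(0,1)$, the proof also covers the one-pass rule. Its risk and its stored fraction both approach $\bar s(1)=\sqrt{p(1-p)}$ when first $n$ and then $d$ tends to infinity.

**Remark 3.6.** The tree-like local structure of Poisson points in high dimension is well known (cf. Penrose 1996), and Holroyd, Martin and Peres (2020) use it to derive differential equations for stable matchings. For CNN, the dependence between decisions reaches back to the start of the sample and forward through unboundedly many passes. We control the start by positivity of ball averages, the late passes by a contraction, and the time in between by stability under insertion of one observation.

## 4 A bound without a density

**Theorem 4.1 (Distribution-free bound).** *There is an absolute constant $C$ such that, for every $d$ and every distribution with nonatomic $\mu$,*
$$\limsup_{n\to\infty}\mathbb EL_n\le\limsup_{n\to\infty}\frac{\mathbb Em_n}n\le C^d\sqrt{L^*}.$$
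*Furthermore, $\mathbb Em_n\ge nL^*$. Hence $\mathbb Em_n=o(n)$ if and only if $L^*=0$, and in that case $\mathbb EL_n\to0$.*

The classes need not be separated, and their boundary need not be regular. The proof uses the random order of the sample. It shows that, with few exceptions, the stored points form a small number of monotone pieces of a random permutation.

## 5 Necessity of the imposed conditions

### 5.1 On atoms

Let $\mu$ be uniform on two points and let $\eta\equiv p\in(0,1)$. The first observations stored at the two atoms have opposite labels, and they win all ties during the first pass. Asymptotically, half of the sample is therefore stored in that pass, however small $p$ is. So the storage bound of Theorem 4.1 fails with atoms.

### 5.2 On the density and the dimension

**Theorem 5.1 (Risk close to one).** *There is an absolute constant $C'$ with the following property. For every $\varepsilon>0$, all sufficiently small $p>0$ and every $d\ge C'\log(1/p)$, there is a compactly supported nonatomic $\mu$ on $\mathbb R^d$ such that, for $\eta\equiv p$,*
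$$L^*=p\qquad\text{and}\qquad\limsup_{n\to\infty}\mathbb EL_n\ge1-\varepsilon.$$

Theorem 3.2 is therefore false without a density, and $C^d$ in Theorem 4.1 cannot be replaced by $e^{o(d)}$. Together, Theorems 4.1 and 5.1 locate the critical dimension up to a constant factor. Consider the worst value of $\limsup_n\mathbb EL_n$ over nonatomic distributions with Bayes risk $p\to0$. It tends to zero if $d\le c\log(1/p)$ for a small absolute constant $c$, and to one if $d\ge C'\log(1/p)$.

## 6 Summary

For densities in high dimension, the risk and the storage of CNN are determined by $\eta$ through equation (3). At low noise, both are of the order of the square root of the noise level. For general nonatomic distributions, a small Bayes risk guarantees a small CNN risk only up to dimension of order $\log(1/L^*)$.

We do not obtain a rate for $\varepsilon_d$. We also do not prove that $L_n$ converges in a fixed dimension when the labels are noisy.

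## Appendix A: The algorithm in continuous time

Give the first observation the *slot* $0$ and the others independent uniform slots in $(0,1)$. Ordering the sample by slots does not change its law. A *point* is a triple $z=(x,t,y)$ of location, slot and label. It is examined at times $t,t+1,t+2,\dots$ until it is stored.

Let $S(\tau)$ be the store at time $\tau\le\infty$, and let $g_\tau$ be its classifier. Let $R_\tau(x)$ be the smallest $v$ such that $B(x,v)$ contains a point of $S(\tau)$.

**Lemma A.1.** *Let $z$ be a point with positive slot.*

*(a) The runs with and without $z$ agree until $z$ is stored. Hence $z$ is stored at the first of its examination times at which the run without $z$ misclassifies it. In particular, $z$ is stored if the final classifier of that run misclassifies it.*

*(b) If $z$ is stored, this happens less than one time unit after its parent is stored.*

*(c) Given all locations, all slots and the earlier labels, a sample point at $x$ is stored in the first pass with probability at least $\min\{\eta(x),1-\eta(x)\}$.*

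*Proof.* Unstored points do not affect any decision, which gives (a). Statement (b) is clear in the first pass. In a later pass, $z$ was classified correctly one time unit earlier, so its nearest stored point has changed since then. For (c), the conditioning determines the label that is predicted for the point. ∎

Part (a) is the familiar leave-one-out property of stable compression schemes (cf. Bousquet et al. 2020). Summing (a) and (c) over the sample gives
$$\mathbb Em_n\ge n\,\mathbb EL_{n-1},\qquad\mathbb Em_n\ge nL^*.\tag{4}$$

## Appendix B: Proofs for Section 3

### B.1 The limit equation

The pair (2) satisfies $\bar s(\tau)=\sqrt{p_0p_1}\,\tau$ and $s_1/\bar s=q_*$, so it solves (3) on $[0,1]$. Let $a,a'$ be admissible and put $\Delta=|a_0-a_0'|+|a_1-a_1'|$. All factors in (1) lie in $[0,1]$. Comparing them one at a time yields
$$\int_{\tau-1}^\tau\big|u_y[a](r)-u_y[a'](r)\big|\,dr\le\int_0^\tau\min\Big\{1,\frac{2\Delta(r)+\Delta(r-1)}{\bar a'(r)}\Big\}\,dr.\tag{5}$$

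Since $u_y[a](\tau)\le u_y[a](\tau-1)$, the right-hand side of (3) maps admissible extensions of (2) to admissible extensions of (2). For such pairs, $\bar a'\ge\sqrt{p_0p_1}$ on $[1,\infty)$. By (5), Picard iteration gives a unique solution on every bounded interval. It satisfies $s_y\le p_y$.

*Proof of Proposition 3.3.* Symmetry follows by exchanging the labels. For noninteger $\tau>1$, differentiating (3) gives
$$\bar s(\tau)s_y'(\tau)=p_y\,u_y[s](\tau-1)\big(s_{1-y}(\tau)-s_{1-y}(\tau-1)\big).\tag{6}$$
The right-hand side is positive on $(1,2)$. For later use, we record the consequence
$$\bar s(2)>\bar s(1)=\sqrt{p_0p_1}.\tag{7}$$

Put $I_y=\int_1^\infty(s_y(\tau)-s_y(\tau-1))\,d\tau=s_y(\infty)-s_y(1)/2$. On $(0,\infty)$ we have
$$u_1[s]\le q_*,\qquad 1-q_*-p/\bar s(1)\le u_0[s]\le1-q_*.$$
Summing (6) over $y$ and integrating over $(1,\infty)$ therefore gives
$$2p_0\Big(1-q_*-\frac p{\bar s(1)}\Big)I_1\le\sigma(p)^2-p_0p_1\le2p_0(1-q_*)I_1+2p_1q_*I_0.\tag{8}$$

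Now $p(1-q_*)=s_1(1)\le s_1(\infty)\le p$ and $q_*=O(\sqrt p)$. Thus $I_1=p/2+O(p^{3/2})$ and $\sigma(p)^2=2p+O(p^{3/2})$. Both expansions follow.

For $p=0.01$, use $I_0\le\sigma$ and $I_1\le p(1+q_*)/2$ in (8). This gives $\sigma<0.145$, hence $q>0.062$ and $\psi>0.07$. For $p=1/2$, the upper bound reads $\sigma^2-1/4\le(\sigma-1/4)/2$, which gives the last claim. ∎

### B.2 A local model

A *local sequence* is a sequence of models with $d\to\infty$ of the following form.

- The set $Q\subset\mathbb R^d$ is a ball of volume $N\ge d^{2d}$.
- There are $n\le N$ i.i.d. *inner points* $Z_1,\dots,Z_n$, with $n/N\to1$. Each has a uniform location in $Q$, a uniform slot and a Bernoulli label, all independent. The Bernoulli parameter converges to some $p\in[0,1]$.
- There is an arbitrary deterministic finite set of *outer points*, located outside $Q$. Their slots are distinct, and one of them is $0$.

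The algorithm is run on all these points. Until Appendix B.5, limits refer to such a sequence, and $X$ is uniform on $Q$ and independent of the points.

For fixed $\ell$ and $v$, enlarge the radius of $B(X,v)$ by the factor $\ell$. The resulting ball lies in $Q$ with probability at least $1-\ell d(v/N)^{1/d}\to1$. We use this below to discard boundary effects.

**Proposition B.1.** *Along every local sequence, $N^{-1}\int_Qg_\infty\to q(p)$ and $|S(\infty)\cap Q|/N\to\sigma(p)$ in probability.*

### B.3 Auxiliary lemmas

Let $K_vf(x)$ be the average of $f$ over $B(x,v)$, and let $K=K_1$. Inside expectations, functions are evaluated at $X$ unless another argument is shown.

**Lemma B.2 (Ball averages).** *For fixed $v>0$, uniformly over measurable $f,h$ with values in $[-1,1]$,*
$$\mathbb E(K_vf-Kf)^2=o(1),\qquad\mathbb E[fKh]=\mathbb E[hKf]+o(1),\qquad\mathbb E(Kf)^2\le\mathbb E[fKf]+o(1).$$
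*The same therefore holds for random $f,h$ independent of $X$.*

*Proof.* We may set $f=h=0$ outside $Q$. Take one coordinate of a uniform vector in the unit ball and multiply it by $\sqrt d$. Its density is proportional to $(1-w^2/d)_+^{(d-1)/2}$ and converges in $L^1$ to the standard normal density. Its characteristic function therefore converges uniformly to $e^{-w^2/2}$.

The radii of $B(x,v)$ and $B(x,1)$ have ratio $v^{1/d}\to1$. Hence the Fourier multiplier of $K_v-K$ tends to zero uniformly. The multiplier $\kappa$ of $K$ is real and satisfies $\kappa^2\le\kappa+o(1)$ uniformly. Plancherel's theorem gives all three statements. ∎

For the next three lemmas, assume $0<p<1$, put $p_{\min}=\min\{p_0,p_1\}$, and fix $T\ge2$. The *history* of $x$ is $(g_\tau(x),R_\tau(x))_{0\le\tau\le T}$.

**Lemma B.3 (Stability under insertion).** *Fix $V>0$. Given $X$, let $X''$ be uniform on $B(X,V)$, and let $X'$ be independently uniform either on $B(X,V)$ or on $Q$. Let $Z'$ be a point at $X'$ with an independent uniform slot and any label. Suppose that these variables are independent of the inner points. With probability tending to one, inserting $Z'$ does not change the history of $X''$.*

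*Proof.* We first note that, for every fixed $M$,
$$\sup_w\mathbb P\big(X'-X''\in B(w,M)\big)\to0.\tag{9}$$
If $X'$ is uniform on $Q$, the probability is at most $M/N$. Otherwise, let $r$ be the radius of $B(X,V)$. Two balls of radius $r$ whose centers are $|w|\le2r$ apart intersect inside a ball of radius $(r^2-|w|^2/4)^{1/2}$. So the density of $X'-X''$ at $w$ is at most $V^{-1}(1-|w|^2/(4r^2))_+^{d/2}$. Splitting at $|w|=r/2$ bounds (9) by $2^{-d}+(M/V)(15/16)^{d/2}$.

Fix $\delta\in(0,1)$, $v_0>0$ and an integer $\ell\ge1$. Put
$$c=\delta p_{\min}/2,\qquad v(\tau)=v_0e^{2(T-\tau)/c},\qquad M=v(0).$$
Set $x_0=X''$ and $\tau_0=T$. A *path* of length $k\ge0$ consists of distinct points $z_i=(x_i,t_i,y_i)\ne Z'$ and times $T\ge\tau_1>\dots>\tau_k>0$ such that
$$\tau_i-t_i\in\mathbb Z,\qquad x_i\in B(x_{i-1},v(\tau_{i-1}))\qquad(1\le i\le k).$$
Call it *bad* if $R_\delta(x_k)>v(\tau_k)$ in the run without $Z'$. We may assume that $X''$ is so far from the boundary that $B(x_k,M)\subset Q$ for all paths with $k\le\ell$.

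Since $n\le N$, the intensity of paths is at most $\prod_idx_i\,d\tau_i$. The expected number of paths of length $k\le\ell$ is thus at most $(MT)^k/k!$. As $v$ is decreasing, the expected number with $1\le k\le\ell$ and $\tau_k\in d\tau$ is at most
$$v(\tau)\exp\Big(\int_\tau^Tv\Big)\,d\tau\le v(\tau)e^{cv(\tau)/2}\,d\tau.$$

Given the points of a path, apply Lemma A.1(c) to the remaining inner points. For $v\le M$ and large $d$, it gives
$$\mathbb P\big(R_\delta(x_k)>v\mid X'',z_1,\dots,z_k\big)\le\big(1-\delta(p_{\min}+o(1))v/N\big)^{n-k}\le e^{-cv}.$$
The expected number of bad paths of length at most $\ell$ is therefore at most
$$e^{-cv_0}+\int_0^Tv(\tau)e^{-cv(\tau)/2}\,d\tau\le2e^{-cv_0/2}.$$
The intensity bound for the displacement $x_k-X''$ does not depend on $(X',X'')$. By (9), the expected number of paths with $k<\ell$ and $X'\in B(x_k,M)$ tends to zero.

Now suppose that $Z'$ has slot above $\delta$ and changes the history of $X''$. Both runs have the same $S(\delta)$. At some time in $(\delta,T]$, they have different nearest stored points for $x_0$. The nearer of the two, with ties broken as usual, has been stored in only one run. Call it $z_1$, and let $\tau_1$ be its storing time. Its location lies in $B(x_0,R_\delta(x_0))$.

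Unless $z_1=Z'$, the two runs classified $z_1$ differently at time $\tau_1$, and we repeat the argument from $x_1$. Each $\tau_i$ is the first time at which either run stores $z_i$, and these times decrease strictly. So the points are distinct and the sequence ends at $Z'$.

It follows that there is a bad path of length at most $\ell$, a path of length $\ell$, or a shorter path with $X'\in B(x_k,M)$. The upper limit of the probability of a change is thus at most
$$\delta+2e^{-cv_0/2}+(MT)^\ell/\ell!.$$
Let $\ell\to\infty$, then $v_0\to\infty$, and then $\delta\to0$. ∎

An *observable* is a random function $f(x)$ obtained by applying a fixed bounded measurable map to the history of $x$. A *weight* $H$ is a fixed continuous function of finitely many averages $Kf(X)$ of observables. We need the observables
$$F_{y,\tau}(x)=\int_{\tau-1}^\tau\mathbf 1\{g_{r-j}(x)\ne y\text{ for some integer }0\le j<r\}\,dr.$$
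By Lemma A.1(a), this is the probability that an additional point with location $x$, label $y$ and a uniform slot would be stored by time $\tau$. Put
$$A_y(\tau)=p_yKF_{y,\tau}(X).$$
For $0\le\tau\le1$ we have $F_{0,\tau}+F_{1,\tau}=\tau$. Hence $A$ is admissible up to time $T$, and $p_{\min}\min\{\tau,1\}\le\bar A(\tau)\le1$.

The next proof uses the characterization of the Poisson law that underlies the method of Chen (1975).

**Lemma B.4 (Mixed Poisson approximation).** *For finitely many $j$, let $\xi_j$ count the points with label $y_j$ in $B(X,v_j')\setminus B(X,v_j)$ that are stored during $(\tau_j,\tau_j']\subset(0,T]$. Suppose that these specifications are disjoint, and put $\Lambda_j=(v_j'-v_j)(A_{y_j}(\tau_j')-A_{y_j}(\tau_j))$. For every weight $H$ and every vector $k$ of nonnegative integers,*
$$\mathbb E[H\mathbf 1\{\xi=k\}]=\mathbb E\Big[H\prod_je^{-\Lambda_j}\frac{\Lambda_j^{k_j}}{k_j!}\Big]+o(1).$$

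*Proof.* Take $V\ge\max\{1,\max_jv_j'\}$ and discard the event $B(X,V)\not\subset Q$. Let $e_j$ be the $j$-th unit vector. By exchangeability,
$$(k_j+1)\,\mathbb E[H\mathbf 1\{\xi=k+e_j\}]=n\,\mathbb E\big[H\mathbf 1\{\xi=k+e_j,\ \xi_j\text{ counts }Z_n\}\big].\tag{10}$$
A tilde marks quantities from the run without $Z_n$.

Condition on $Z_n$ lying in $B(X,V)$, which has probability $V/N$. Lemma B.3 for $n-1$ points gives $H-\tilde H\to0$ in probability. Next apply Lemma B.3 to $n-2$ points, with $X''$ the location of $Z_{n-1}$ conditioned to lie in $B(X,V)$. By Lemma A.1(a), the expected number of other points in $B(X,V)$ whose status up to time $T$ is changed by $Z_n$ is $(n-1)(V/N)\,o(1)=o(1)$.

We may therefore replace $H$ by $\tilde H$, and $\xi=k+e_j$ by $\tilde\xi=k$, on the right of (10). Integrating over $Z_n$ with Lemma A.1(a) turns that side into
$$\mathbb E\Big[\tilde H\mathbf 1\{\tilde\xi=k\}\,p_{y_j}\int_{B(X,v_j')\setminus B(X,v_j)}\big(\tilde F_{y_j,\tau_j'}-\tilde F_{y_j,\tau_j}\big)\Big]+o(1).$$
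By Lemma B.2, this equals $\mathbb E[\tilde H\tilde\Lambda_j\mathbf 1\{\tilde\xi=k\}]+o(1)$. The same two applications of Lemma B.3, now with $Z_n$ uniform on $Q$, remove the tildes. Thus
$$(k_j+1)\,\mathbb E[H\mathbf 1\{\xi=k+e_j\}]=\mathbb E[H\Lambda_j\mathbf 1\{\xi=k\}]+o(1).$$

Since $H\Lambda_j$ is again a weight, induction gives
$$\mathbb E[H\mathbf 1\{\xi=k\}]=\mathbb E\Big[H\mathbf 1\{\xi=0\}\prod_j\Lambda_j^{k_j}/k_j!\Big]+o(1).$$
The vectors $\xi$ are tight and $\Lambda$ is bounded, so we may sum over $k$. This gives $\mathbb EH=\mathbb E[H\mathbf 1\{\xi=0\}e^{\sum_j\Lambda_j}]+o(1)$. Apply this identity to the weight $H\prod_je^{-\Lambda_j}\Lambda_j^{k_j}/k_j!$ and compare with the preceding display. ∎

**Lemma B.5.** *For every weight $H$, every $0<\tau\le T$ and every $v>0$,*
$$\mathbb E[H\mathbf 1\{R_\tau>v\}]=\mathbb E[He^{-v\bar A(\tau)}]+o(1),\tag{11}$$
$$\mathbb E[Hg_\tau]=\mathbb E[HA_1(\tau)/\bar A(\tau)]+o(1),\tag{12}$$
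$$\mathbb E[H\mathbf 1\{g_{\tau-j}=y\text{ for all }0\le j<\tau\}]=\mathbb E\big[Hu_y[A](\tau)\big]+o(1).\tag{13}$$

*Proof.* Formula (11) is Lemma B.4 with $k=0$. For the others, split $B(X,V)$ into shells of volume $h$. Split time at the positive instants $\tau-j$, and call the smallest of them $t$. The resulting counts determine all $g_{\tau-j}(X)$, unless $B(X,V)$ contains no point of $S(t)$ or some shell contains two points of $S(\tau)$. Under the mixed Poisson law, these exceptions have probability at most $e^{-Vtp_{\min}}+Vh$, which can be made arbitrarily small.

Given $A$, we may therefore compute with independent Poisson processes of intensities $dv\,dA_y(r)$. For each label and time window, the smallest volume is exponential, and these variables are independent. The index attaining the minimum of independent exponentials has probability proportional to its rate and is independent of the minimum. This gives (12).

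Now consider, for each $j$, the event that the nearest point stored by time $\tau-j$ has label $1-y$ and was stored after $\tau-j-1$. Applying the same fact to one window after another shows that these events are independent. Their probabilities are the fractions in (1). The event in (13) holds exactly when none of them occurs. ∎

### B.4 Proof of Proposition B.1

Steps 1 to 4 treat $0<p<1$.

**Step 1: The first pass.** For $0<t\le1$, put $G_t=F_{0,t}-q_*t=\int_0^t(g_r-q_*)\,dr$. By Lemma B.2, formula (12) and dominated convergence,
$$\begin{aligned}\mathbb E(KG_t)^2&\le\mathbb E[G_tKG_t]+o(1)=2\int_0^t\mathbb E[(g_r-q_*)KG_r]\,dr+o(1)\\&=2\int_0^t\mathbb E\Big[\Big(\frac{A_1(r)}{\bar A(r)}-q_*\Big)KG_r\Big]\,dr+o(1).\end{aligned}$$
Here $A_0(r)=p_0(q_*r+KG_r)$ and $A_1(r)=p_1((1-q_*)r-KG_r)$. So $A_1(r)/\bar A(r)$ is a decreasing function of $KG_r$ that equals $q_*$ at zero. The last integrand is therefore nonpositive. It follows that $A_y(t)\to s_y(t)$ in $L^2$.

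**Step 2: The following passes.** For $1<\tau\le T$, let $f=p_yF_{y,\tau}-s_y(\tau)$, so that $Kf(X)=A_y(\tau)-s_y(\tau)$. Lemma B.2 and formulas (3) and (13) give
$$\mathbb E(Kf)^2\le p_y\,\mathbb E\Big[Kf\int_{\tau-1}^\tau\big(u_y[s](r)-u_y[A](r)\big)\,dr\Big]+o(1).$$
Put $e(\tau)=\limsup\sum_y\|A_y(\tau)-s_y(\tau)\|_{L^2}$. By Step 1, $e=0$ on $(-\infty,1]$. Apply the Cauchy–Schwarz inequality, then (5) with $a'=s$, then Minkowski's inequality and Fatou's lemma. The result is
$$e(\tau)\le\frac2{\bar s(1)}\int_1^\tau\big(2e(r)+e(r-1)\big)\,dr.$$
Gronwall's lemma shows that $e=0$ on $[0,T]$.

**Step 3: Risk and storage at time $T$.** Suppose that an observable $f$ and a constant $c$ satisfy $\mathbb E[H(f-c)]\to0$ for all weights $H$. Taking $H=Kf(X)-c$ and using Lemma B.2 shows that $Kf(X)\to c$ in $L^2$. The second statement of Lemma B.2, with $h=1$ and conditionally on $f$, then gives $N^{-1}\int_Qf\to c$ in probability. By (11), (12) and Step 2,
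$$\frac1N\int_Qg_T\to\frac{s_1(T)}{\bar s(T)},\qquad K\mathbf 1\{R_2>v\}(X)\to e^{-v\bar s(2)}\tag{14}$$
in probability.

Let $\xi=|S(T)\cap Q\cap B(X,V)|$. By Lemma B.4 and Step 2, $\xi$ converges in law to a Poisson variable with mean $V\bar s(T)$. It is dominated by a $\mathrm{Bin}(n,V/N)$ variable, so $\limsup\mathbb E|\xi/V-\bar s(T)|\le V^{-1/2}$. The conditional mean of $\xi/V$ given the points differs from $|S(T)\cap Q|/N$ by a boundary term that vanishes in $L^1$. Letting $V\to\infty$ yields
$$|S(T)\cap Q|/N\to\bar s(T)\quad\text{in probability}.\tag{15}$$

**Step 4: Late passes.** Fix $V$, and let
$$W(x)=\operatorname{vol}\{x'\in B(x,V):x\in B(x',R_2(x'))\}.$$
A location $x'$ in the shell $B(X,(i+1)h)\setminus B(X,ih)$ contributes to $W(X)$ only if $R_2(x')>ih$. For $i\ge1$, the volume of such $x'$ converges in probability to $he^{-ih\bar s(2)}$, by (14) and Lemma B.2. Including the first shell, these limits sum to at most $h+1/\bar s(2)$. As $h$ is arbitrary,
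$$\mathbb E\big(W(X)-1/\bar s(2)\big)_+\to0.\tag{16}$$

Let $D$ be any random set of points stored after time $2$. Let $E_D$ be the event that some point of $D$ is at some time the nearest stored point to $X$. If that point has location $x$, and if $R_2(X)\le V$ and $B(X,V)\subset Q$, then $x\in Q$ and $X$ contributes to $W(x)$. Writing $X_n$ for the location of $Z_n$, we get
$$\mathbb P(E_D)\le e^{-V\bar s(2)}+\frac{\mathbb E|D\cap Q|}{N\bar s(2)}+\mathbb E\big[(W(X_n)-1/\bar s(2))_+\mathbf 1\{Z_n\notin S(2)\}\big]+o(1).$$
If $Z_n\notin S(2)$, then $W$ is the same in the run without $Z_n$. So the last expectation vanishes by (16) for $n-1$ points. Since $V$ is arbitrary,
$$\mathbb P(E_D)\le\frac{\mathbb E|D\cap Q|}{N\bar s(2)}+o(1).\tag{17}$$

Let $D_k^y$ be the set of points with label $y$ that were stored after time $2$ and whose first $k$ ancestors were also stored after time $2$. Let $\lambda_k^y\le1$ be the supremum of $\limsup\mathbb E|D_k^y\cap Q|/N$ over all local sequences with the given $p$.

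If $Z_n\in D_{k+1}^y$, its parent belongs to $D_k^{1-y}$ in the run without $Z_n$, and it is at some time the nearest stored point to $X_n$ in that run. The label of $Z_n$ is independent of this event. By (17) for $n-1$ points,
$$\lambda_{k+1}^y\le p_y\lambda_k^{1-y}/\bar s(2).$$
Hence $\lambda_{2k}^y\le\theta^k$, where $\theta=p_0p_1/\bar s(2)^2<1$ by (7).

By Lemma A.1(b), every point stored after $T=2k+2$ lies in $D_{2k}^0\cup D_{2k}^1$. Using (17) again, we obtain
$$\limsup\frac{\mathbb E|(S(\infty)\setminus S(T))\cap Q|}N\le2\theta^k,\qquad\limsup\mathbb P\big(g_\infty(X)\ne g_T(X)\big)\le\frac{2\theta^k}{\bar s(2)}.$$
Combine these bounds with (14) and (15), and let $k\to\infty$.

**Step 5: The endpoints.** By symmetry, let $p=0$. Fix $\varepsilon>0$ and a large $V$. The expected number of inner points $x$ for which $B(x,V)$ contains a point with label $1$ is $o(N)$. Let $I$ be the set of all other stored inner points. They have label $0$, and their parents lie outside their balls $B(x,V)$. So no point of $I$ lies in the ball $B(x,V)$ of another.

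We bound $|I|$ by the method of Kleitman and Winston (1982). For $J\subset I$, put $U_J=Q\setminus\bigcup_{x\in J}B(x,V)$. Start with $J=\emptyset$, and add points $x\in I\setminus J$ with $K_V\mathbf 1_{U_J}(x)\ge\varepsilon$ for as long as possible. Each addition removes volume at least $\varepsilon V$ from $U_J$. At the end,
$$|J|\le\frac N{\varepsilon V},\qquad I\setminus J\subset C_J:=\{x\in U_J:K_V\mathbf 1_{U_J}(x)<\varepsilon\}.$$

Let $c=\operatorname{vol}(C_J)/N$. By Lemma B.2 and Jensen's inequality, uniformly over all possible locations of $J$,
$$c^2\le\mathbb E(K\mathbf 1_{C_J})^2+o(1)\le\mathbb E[\mathbf 1_{C_J}K_V\mathbf 1_{C_J}]+o(1)\le\varepsilon c+o(1).$$
Thus $c\le2\varepsilon$ eventually. For each fixed set of indices $J$, Hoeffding's inequality shows that more than $3\varepsilon N$ of the other inner points fall in $C_J$ with probability at most $e^{-2\varepsilon^2N}$. There are at most $(e\varepsilon V)^{N/(\varepsilon V)}\le e^{\varepsilon^2N}$ such index sets if $V$ is large. Hence $|I|\le4\varepsilon N$ with probability tending to one, and $|S(\infty)\cap Q|/N\to0$.

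Finally, insert an $(n+1)$-st inner point at $X$. If $g_\infty(X)=1$ and the new point has label $0$, it is stored, by Lemma A.1(a). After a dilation, the storage bound just proved applies to $n+1$ points. It gives $\mathbb P(g_\infty(X)=1)\to0$. ∎

### B.5 Proof of Theorem 3.2

Let $\varepsilon_d$ be the supremum of
$$\mathbb E\Big|\frac1n\int_Qg_\infty-q(p)\Big|+\mathbb E\Big|\frac{|S(\infty)\cap Q|}n-\sigma(p)\Big|$$
over all local models in dimension $d$ with $N=n\ge d^{2d}$, where $p\in[0,1]$ is the label probability. Proposition B.1 allows the label probability to vary along the sequence. A diagonal argument therefore shows that $q$ and $\sigma$ are continuous on $[0,1]$, and compactness then gives $\varepsilon_d\to0$.

Now let $X$ have density $f$ in a fixed dimension $d$, and let $n\to\infty$. Fix $M$, put $Q_x=B(x,M/n)$, and let $\nu_x$ be the number of sample points in $Q_x$. Let $\bar g(x)$ be the average of $\hat g_n$ over $Q_x$, and let $\pi(x)$ be the fraction of these $\nu_x$ points that are stored, with $0/0=0$.

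Suppose that $f(x)>0$ and that $x$ is a Lebesgue point of $f$ and $f\eta$. Then $\nu_x$ converges in law to $\mathrm{Poi}(Mf(x))$. The point with slot $0$ lies outside $Q_x$ with probability tending to one. Given the points outside $Q_x$, those inside are i.i.d. Their common law is within $o(1)$ in total variation of a uniform location with an independent uniform slot and a Bernoulli$(\eta(x))$ label. Since the algorithm is invariant under dilations,
$$\limsup_n\mathbb E|\bar g(x)-q(\eta(x))|\le\varepsilon_d+\mathbb P\big(\mathrm{Poi}(Mf(x))<d^{2d}\big).\tag{18}$$
The same bound holds for $\mathbb E|\pi(x)-\sigma(\eta(x))|$.

With $w=(1-2\eta)f$, we have
$$L_n-\mathbb E\psi(\eta(X))=\int w\,(\hat g_n-q(\eta)),\qquad\Big|\int w\,(\hat g_n-\bar g)\Big|\le\|w-K_{M/n}w\|_{L^1}\to0.$$
Integrate (18) against $f\ge|w|$, use Fatou's lemma, and let $M\to\infty$. This proves the first claim.

For the second, note that $m_n/n=\int\pi(x)\nu_x/M\,dx$. Both $f$ and $\nu_x/M$ integrate to one, so
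$$\mathbb E\Big|\frac{m_n}n-\int\pi f\Big|\le2\int\mathbb E\big(f(x)-\nu_x/M\big)_+\,dx.$$
By dominated convergence, the right-hand side vanishes as $n\to\infty$ and then $M\to\infty$. The bound (18) for $\pi$ completes the proof. ∎

## Appendix C: Proofs for Section 4

The sample locations are almost surely distinct, and we identify points with their locations. The following lemma combines a partition into cones, as in Stone (1977), with the first-moment bound for monotone subsequences (cf. Hammersley 1972).

**Lemma C.1.** *Let $D$ be a subset of the sample that is determined by the unordered labeled sample. Given the unordered sample, the expected number of stored points outside $D$ whose parent is in $D$ is at most $C_1^d\sqrt{n|D|}$, where $C_1$ is an absolute constant.*

*Proof.* Assume $D\ne\emptyset$. Let $x$ be such a point, let $c\in D$ be its parent, and put $r=|x-c|$. Every point stored before $x$ is at distance at least $r$ from $x$. Call $x$ *regular* if there is no $b\in D$ with $r/100<|b-c|\le100r$.

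*Irregular points.* Choose nested sets $D_{j+1}\subset D_j\subset D$, $j\in\mathbb Z$, where $D_j$ is maximal with pairwise distances greater than $2^j$. Every point of $D$ is within $2^j$ of $D_j$.

For an irregular $x$ with witness $b$, choose $j$ with $r/400<2^j\le r/200$. Choose points of $D_j$ within $2^j$ of $b$ and of $c$. They are distinct and at most $101r<2^{j+16}$ apart. So one of them, say $w$, is not in $D_{j+16}$. Charge $x$ to $(j,w)$.

There are at most $16|D|$ such pairs. The points charged to one pair lie within $2^{j+16}$ of $w$ and are at least $200\cdot2^j$ apart. Comparing volumes shows that there are at most $657^d$ of them. Thus at most $16\cdot657^d|D|$ points are irregular.

*Types.* Partition the unit sphere into $\Gamma=e^{O(d)}$ classes of angular diameter at most $0.1$. For every sample point $x\notin D$, let $b(x)$ be its nearest point in $D$, with ties broken lexicographically. Put
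$$\rho(x)=|x-b(x)|,\qquad\mathcal A(x)=\{b\in D:|b-x|\le2\rho(x)\}.$$
The *type* of $x$ consists of $\mathcal A(x)$ and the class of the direction of $x-b(x)$. Types do not depend on the order of the sample.

For regular $x$, we have $0.99r\le\rho(x)\le r$ and $\mathcal A(x)=\{b\in D:|b-c|\le r/100\}$. This set has diameter at most $r/50$, and its distance to the rest of $D$ exceeds $99r$.

Any two such sets are nested or disjoint. Otherwise, take $w$ in both, $a$ only in the first and $a'$ only in the second. Then both $|w-a|<|w-a'|$ and $|w-a'|<|w-a|$. So there are at most $2|D|$ such sets, and the regular points have at most $2\Gamma|D|$ types.

We claim the following. If $x,x'$ are regular and in the same direction class, $x$ is stored before $x'$, and the parent $c'$ of $x'$ lies in $\mathcal A(x)$, then
$$\rho(x')<\rho(x)\qquad\text{and}\qquad\mathcal A(x')\subset\mathcal A(x).\tag{19}$$
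Indeed, $|b(x)-c'|\le\rho(x)/49$ and $|b(x')-c'|\le\rho(x')/49$. The angle between $x-c'$ and $x'-c'$ is therefore at most $0.1+2\arcsin(1/49)<0.15$. Put $r'=|x'-c'|$. Since $|x-x'|\ge r'$, the law of cosines gives $1.9r'\le|x-c'|\le1.01r$. Hence $\rho(x')\le r'<0.99r\le\rho(x)$. Also, all points of $\mathcal A(x')$ lie within $r/100$ of $c'$, so they belong to $\mathcal A(x)$. This proves (19).

In particular, regular points of the same type are stored in order of decreasing $\rho$.

*Blocks.* List the regular points of each type in storing order, and cut the list into blocks. A point starts a new block if its parent was stored after the first point of the current block.

Suppose that two distinct points $x,x'$ start blocks, neither is first in its type, and both have the same parent $c$ and the same direction class. Let $w,w'$ be the first points of the respective preceding blocks. Both were stored before $c$. Applying (19) to $(w,x')$ and to $(w',x)$ gives $\mathcal A(x)=\mathcal A(x')$, so $x$ and $x'$ have the same type. If $x$ precedes $x'$, then $x$ is stored no later than $w'$, and hence before its own parent. This is impossible.

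There are therefore at most $3\Gamma|D|$ blocks. The parents of all points in a block are stored before its first point. By Lemma A.1(b), each block meets at most two passes. Within a pass, the sample indices increase.

*Counting.* Order all points outside $D$ by type and then by decreasing $\rho$, without reference to their indices. In this order, the indices of the regular points form a subsequence made of at most $I=6\Gamma|D|$ consecutive increasing pieces.

The indices are uniformly random, and at most $I^k$ permutations of $k$ elements consist of at most $I$ increasing pieces. The probability of at least $k$ regular points is thus at most
$$\binom nk\frac{I^k}{k!}\le\Big(\frac{e^2nI}{k^2}\Big)^k.$$
This is at most $4^{-k}$ for $k\ge2e\sqrt{nI}$. So the expected number of regular points is at most $2e\sqrt{nI}+2$. Since $1\le|D|\le\sqrt{n|D|}$, the lemma follows. ∎

*Proof of Theorem 4.1.* Fix $\varepsilon>0$. Choose compact sets $E_0\subset\{\eta\le1/2\}$ and $E_1\subset\{\eta>1/2\}$ with $\mu(E_0\cup E_1)\ge1-\varepsilon$. Let $D=\{X_i:X_i\notin E_{Y_i}\}$, so that $\mathbb E|D|\le n(L^*+\varepsilon)$.

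If neither a stored point nor its parent lies in $D$, their distance is at least $\operatorname{dist}(E_0,E_1)>0$. Such points form a separated subset of a compact set, so their number is bounded independently of $n$. Lemma C.1 and Jensen's inequality give
$$\mathbb Em_n\le O(1)+n(L^*+\varepsilon)+C_1^d\,n\sqrt{L^*+\varepsilon}.$$
Let $n\to\infty$ and then $\varepsilon\to0$. The remaining statements follow from (4). ∎

## Appendix D: Proofs for Section 5

We prove Theorem 5.1. Limits refer to $p\to0$. Put $b=\lceil1/p\rceil$ and $J=\lfloor b^{1/6}\rfloor$. We construct a small set in which only points with the rare label are stored, and we make it the nearest set for almost all of the mass.

### D.1 The distribution

We use the following sets of *sites*, where $1\le j\le J^2$.

| Set | $\mathcal C_j$ | $\mathcal U_j$ | $\mathcal L$ | $\mathcal V$ |
|---|---|---|---|---|
| Number of sites, divided by $b^6$ | $J^3$ | $bJ$ | $b^4$ | $b^5$ |

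Write $\mathcal C=\bigcup_j\mathcal C_j$ and $\mathcal U=\bigcup_j\mathcal U_j$. The total number of sites is $M=m_*b^6\le4b^{11}$, where $m_*=J^5+bJ^3+b^4+b^5$. Number the sites from $1$ to $M$, beginning with $\mathcal L$.

By Hoeffding's inequality for random sign vectors, there are unit vectors $e_1,\dots,e_M\in\mathbb R^\ell$, with $\ell=O(\log M)$, whose pairwise inner products are at most $0.1$. Let $\delta=0.01$ and $H=\delta^{-3}$. Place site $i$ in $\mathbb R\times\mathbb R\times(\mathbb R^\ell)^3$ at
$$\begin{aligned}&(-0.7-\delta i/M,\ 0,\ 0,\ 0,\ 0)&&\text{if }i\in\mathcal L,\\&(0,\ \delta^2\mathbf 1\{j=1\},\ e_i,\ \delta e_j,\ 0)&&\text{if }i\in\mathcal U_j,\\&(0.6,\ 0,\ 0,\ \delta e_j,\ 0)&&\text{if }i\in\mathcal C_j,\\&(0,\ H,\ 0,\ 0,\ H^2e_i)&&\text{if }i\in\mathcal V.\end{aligned}$$
The dimension is $O(\log(1/p))$, and we may embed the sites in any larger one.

Squared distances lie in $[1.36,1.37]$ between $\mathcal U$ and $\mathcal C$, and in $[1.49,1.51]$ between $\mathcal U$ and $\mathcal L$. They are at least $1.69$ between $\mathcal C$ and $\mathcal L$, and at least $1.8$ within $\mathcal U$. From $\mathcal C_j$, they are at most $1.36+\delta^4$ to $\mathcal U_j$ and at least $1.36+1.8\delta^2$ to $\mathcal U\setminus\mathcal U_j$.

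From $\mathcal V$ to a site $w\notin\mathcal V$ with second coordinate $w_2$, the squared distance is $H^4+H^2-2Hw_2+|w|^2$, where $|w|^2\le2$. Within $\mathcal V$, it is at least $1.8H^4$. These values give the following strict comparisons.

- **(G1)** From a site of $\mathcal L$, the sites of $\mathcal L$ are nearer than all others. They lie on a line in the order of their numbers.
- **(G2)** From a site of $\mathcal U$, the nearest other sites are those of $\mathcal C$. Next come those of $\mathcal L$, in the order of their numbers.
- **(G3)** From a site of $\mathcal C_j$, the nearest sites outside $\mathcal C$ are those of $\mathcal U_j$.
- **(G4)** From a site of $\mathcal V$, the nearest other sites are those of $\mathcal U_1$.

Perturb the sites of $\mathcal C$ slightly, so that they become distinct and these comparisons persist.

Let $\mu$ be the law of $\sum_{i\ge1}\gamma^iW_i$, where the $W_i$ are independent uniform sites. A *cell* of level $k$ is obtained by fixing $W_1,\dots,W_k$. Within that cell, we call $W_{k+1}$ the site of a location. Choose $\gamma>0$ so small that locations in a cell are nearer to each other than to the rest of the support, and that (G1)–(G4) carry over to locations with distinct sites in a cell. Then $\mu$ is nonatomic and has compact support.

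### D.2 Events of high probability

Take $n=m_*M^k$. All estimates below are uniform in $k\ge1$. Consider the level-$k$ cell of the test location $X$. With probability tending to one, it contains $m\in[m_*/2,2m_*]$ sample points, none of them with slot $0$. Condition on the cell and on the sample points outside it. The $m$ points inside have independent uniform sites, uniform slots and Bernoulli$(p)$ labels. We refer to them by the sets containing their sites.

Put $t_0=J^{-2}$ and $t_1=b^{-2}$. For each $\mathcal L$-point with label $1$ and slot $t\le t_0$, take the interval from $t$ to the next slot of an $\mathcal L$-point with label $0$ and a lower site number. If there is no such point, end the interval at $1$. Let $\mathcal T$ be the union of these intervals.

An interval started at site $i$ has expected length at most
$$\int_0^1\big(1-(1-p)(i-1)w/M\big)^{m-1}dw\le\min\{1,4b^6/(i-1)\}.$$
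The expected number of intervals started at any one site is at most $2pt_0b^{-6}$. So $\mathcal T$ has expected length $O(pt_0\log b)$. Since $\mathcal T$ is determined by the $\mathcal L$-points, the expected number of $\mathcal U$-points with slot in $\mathcal T$ is
$$O(bJ^3\cdot pt_0\log b)=O(J\log b).\tag{20}$$

Each of the following events has probability tending to one.

- **(E1)** The $m$ points and $X$ have distinct sites, and the site of $X$ is in $\mathcal V$. This holds because $m^2/M=O(1/b)$ and $|\mathcal V|/M\to1$.
- **(E2)** All $\mathcal C$-points have label $0$, and all $\mathcal C$- and $\mathcal U$-points have slots above $t_1$. The expected numbers of exceptions are $O(J^5/b)$ and $O(J^3/b)$.
- **(E3)** Some $\mathcal L$-point is stored before $t_1$. By Lemma A.1(c), this fails with probability at most $(1-pt_1b^4/m_*)^m\le e^{-b/2}$.
- **(E4)** The earliest $\mathcal U$-point with label $1$, say $z^*\in\mathcal U_{j^*}$, has slot below $t_0/2$. Some $\mathcal C_{j^*}$-point has slot in $(t_0/2,t_0)$. Some $\mathcal U_1$-point with label $1$ has slot above $t_0$. Each of the three relevant counts has mean of order $J$. They are binomial once $j^*$ is replaced by a fixed index, which is allowed because the groups of the $\mathcal C$-points are uniform and independent of $j^*$.
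- **(E5)** No $\mathcal U$-point with slot in $\mathcal T$ has label $1$ or lies in $\mathcal U_1\cup\mathcal U_{j^*}$. The groups of the $\mathcal U$-points are independent and uniform, so (20) bounds the expected number of exceptions by $O((p+J^{-2})J\log b)\to0$.

### D.3 Proof of Theorem 5.1

Assume (E1)–(E5). For $\tau\in(t_1,t_0]$, call the $\mathcal L$-point of $S(\tau)$ with the lowest site number the *leader*.

If the leader has label $1$, then $\tau\in\mathcal T$. Otherwise, an $\mathcal L$-point with label $0$ and a lower site number would have been examined after the leader and by time $\tau$. By (G1), its nearest stored point would have been the leader, so it would have been stored. This contradicts the definition of the leader.

Next, some $\mathcal C$-point is stored by time $t_0$. Suppose not. By (G2), all $\mathcal U$-points examined up to $t_0$ are then classified by the leader. By (E5), $z^*$ is stored, and no $\mathcal U_{j^*}$-point with label $0$ is stored by $t_0$. By (G3), the $\mathcal C_{j^*}$-point from (E4) is classified as $1$. It has label $0$ and is therefore stored, a contradiction.

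Once a $\mathcal C$-point is stored, every unstored $\mathcal U$-point is classified as $0$ forever, by (G2) and (E2). So a $\mathcal U$-point with label $0$ can be stored only before that moment, and only if its slot lies in $\mathcal T$. By (E5), no $\mathcal U_1$-point with label $0$ is ever stored. The $\mathcal U_1$-point with label $1$ from (E4) is stored.

By (G4) and (E1), it follows that $\hat g_n(X)=1$. Hence
$$\mathbb EL_n=p+(1-2p)\,\mathbb P(\hat g_n(X)=1)\to1$$
as $p\to0$, uniformly over the sample sizes $n=m_*M^k$, $k\ge1$. ∎
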